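\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,booktabs,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\tR}{\tilde{R}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Op}{\mathcal{O}}

\title{Productive Persuasion, State by State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Bonomi25} studies a two-period production game and gives exact conditions under which two coworkers who favor different technologies outproduce every like-minded team. We give a short, elementary proof of this result, including its threshold case. One inequality bounds the effort of all like-minded teams at once. The theorem then follows by comparing output when both technologies are good, when one is, and when neither is. The argument needs no comparative statics, and it repairs a step of the original proof. We also give short proofs of the accompanying results on the disagreement dividend, team formation, and welfare.
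\end{abstract}

\section{Introduction}
\begin{quote}
\textit{``It were not best that we should all think alike; it is difference of opinion that makes horse-races.''}
\begin{flushright}(Mark Twain)\end{flushright}
\end{quote}

A worker who thinks that her colleague is using the wrong method has two reasons to succeed with her own. Success pays today, and it may convert the colleague tomorrow. Is the second motive strong enough for a divided team to beat a team that is confident about every method? The main comparison in \citet[Proposition 5]{Bonomi25} says that it is, provided that the workers are impatient enough or the methods promising enough.

The original proof has two long parts. The first identifies the best like-minded team. It maximizes output over allocations of effort, solves for equilibrium under an arbitrary common prior, and bounds the solution with a theorem on supermodular games. The second part solves three classes of equilibria of the divided team, checks deviations in each, and ends with a concavity argument.

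We replace these steps with three observations. First, a like-minded worker never exerts more effort than one who is sure of high returns, because what she can gain from learning does not make up for her lower expected return. Hence there is no need to solve for her effort. Second, the incentives of the divided team, in all of its equilibria, can be read from one two-by-two table. Third, the evaluator's prior does not affect play. It only weights three events: two, one, or no good technologies. In the right equilibrium the divided team wins in the first two events, so only the third can produce a threshold.

The other five propositions of \citet{Bonomi25} take a paragraph or two each, and we prove them too, under their original numbers. No result of that paper is used.

\subsection{Literature Review}

The model and all six propositions are due to \citet{Bonomi25}, whose proofs are the only ones we know. A precursor with a different model of belief change is \citet{Bonomi24}. The idea that differing priors motivate effort aimed at persuasion appears in \citet{CheKartik} and \citet{VdS}.

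From the proof of proposition \ref{hdis} in \citet{Bonomi25} we keep the fully optimistic benchmark, the equilibrium called $\hat s$ below, the comparisons at the two degenerate priors, and the description of the threshold as a smallest root. What is new is the effort bound, which replaces an appeal to \citet{MR}, and the treatment of the event that exactly one technology is good. The latter replaces the optimization over allocations and the concavity argument, which has a gap that we describe in section \ref{twotech}. With one technology, we shorten the original calculations but follow their plan. For the sorting result we write out the classical argument of Hoeffding and Fr\'echet, in the form given by \citet{CSS} and \citet{Tchen}.

Section \ref{model} recalls the model. Sections \ref{onetech} and \ref{matching} treat one technology, section \ref{twotech} contains the main result, and section \ref{exit} concludes. Proofs are in the appendix.

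\section{Model}\label{model}

\subsection{The Production Game}

There are two periods and $N\ge2$ players. Either there is one technology, or $N=2$ and there are two, $A$ and $B$. Technology $k$ has a fixed type $\omega_k\in\{R,r\}$, with $R>r>0$, and is \textit{good} if $\omega_k=R$. Player $i$ regards types as independent and believes that $k$ is good with probability $p^i_k$. The profile $p$ of priors is common knowledge. With one technology we drop the index $k$.

In each period the players simultaneously pick a technology and an unobserved effort in $[0,1]$. A technology that receives total effort $e$ succeeds with probability $P(e)=\min\{1,e\}$, whatever its type, independently across technologies and periods. It pays $\omega_k$ if it succeeds and nothing otherwise. A player who exerts effort $e$ earns $\alpha y-e^2/2$, where $y$ is the team's output in that period and $\alpha\in(0,1]$. The second period is discounted by $\beta\in(0,1]$.

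\begin{assumption}[Belief Updating]
If a technology succeeds, all players observe its return and become certain of its type, whatever their priors. Beliefs about a technology that does not succeed are unchanged.
\end{assumption}

\begin{assumption}
Returns satisfy $2NR<1$.
\end{assumption}

We write $\tR=\alpha R$, $\tr=\alpha r$, $\tilde\omega_k=\alpha\omega_k$ and $\Delta=\tR-\tr$. Thus $\tR<1/(2N)\le1/4$. The \textit{mean} of technology $k$ under a belief is the expectation of $\tilde\omega_k$.

\paragraph{Equilibrium Concept} Equilibria are pure and Markov perfect. Second-period actions are functions of the posterior profile and are mutual best responses at every such profile. First-period actions are mutual best responses at the team's priors, given this continuation. Each player evaluates payoffs with her own belief.

\subsection{Team Metrics}

A team's \textit{performance} $\Y_{p^\star}(p)$ is the expectation of its discounted output $y_1+\beta y_2$ under the prior $p^\star$ of a manager. If there are several equilibria, we use the most productive one. A team is \textit{like-minded} if its members have the same prior. With one technology, its \textit{optimism} and \textit{disagreement} are
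\[
\Op(p)=\bar p=\frac1N\sum_ip^i,\qquad
\D(p)=\frac{2}{N(N-1)}\sum_{i<j}(p^i-p^j)^2=\frac{2}{N-1}\sum_i(p^i-\bar p)^2 .
\]

\section{The Dividend with One Technology}\label{onetech}

With one technology the equilibrium is unique. Let $s^i_1(p)$ be the first-period effort of player $i$.

\begin{proposition}\label{effort}
More pessimistic coworkers make a player work harder in the first period. Formally, if $p^i=p'^i$, then $s^i_1(p)>s^i_1(p')$ if and only if $\Op(p)<\Op(p')$.
\end{proposition}

Taking $p'=(p^i,\dots,p^i)$ compares any team with one that shares the view of player $i$.

\begin{proposition}\label{dividend}
At a given level of optimism, performance rises linearly with disagreement. Formally, for all $p\in[0,1]^N$ and $p^\star\in[0,1]$,
\[
\Y_{p^\star}(p)=\Y_{p^\star}(\bar p,\dots,\bar p)+\kappa\,\D(p),
\]
where $\kappa>0$ depends on beliefs only through $\bar p$ and $p^\star$.
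\end{proposition}

The reason is that, once $\bar p$ is fixed, every term in a player's gain from an early success is affine in her prior except one. That term is the effort cost she would bear after a failure, which is a convex quadratic. Spreading the priors out therefore raises total effort in proportion to their variance.

\section{Forming Teams}\label{matching}

Suppose that the priors of a unit mass of workers have a continuous distribution function $F$ with support $[0,1]$. The manager forms pairs. She maximizes $\frac12\int\Y_{p^\star}\,d\gamma$ over probability measures $\gamma$ on $[0,1]^2$ with both marginals $F$. Let $\mathcal V_{p^\star}(F)$ be the maximum, and let $\bar\D(F)=\mathbb E[(p-p')^2]$ for independent draws $p,p'$ from $F$.

\begin{proposition}\label{sorting}
Negative sorting is the only optimal matching. Formally, for every $p^\star$, the unique maximizer pairs $p$ with $T_F(p)=F^{-1}(1-F(p))$.
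\end{proposition}

\begin{proposition}\label{workforce}
Symmetric workforces are ranked by their disagreement. Formally, if $F$ and $G$ are as above and symmetric, then $\mathcal V_{p^\star}(F)>\mathcal V_{p^\star}(G)$ if and only if $\bar\D(F)>\bar\D(G)$.
\end{proposition}

\section{Two Methods, Three Comparisons}\label{twotech}

Now let there be two technologies and two players, Ann ($i=1$) and Bob ($i=2$). The team with \textit{competing ideas} is $p^C=((1,0),(0,1))$: Ann is sure that only $A$ is good, and Bob that only $B$ is. Exchanging their names changes nothing. Let $L$ be the set of like-minded teams, and let $p^O=((1,1),(1,1))\in L$.

\begin{proposition}\label{hdis}
Competing ideas beat every like-minded team when players are impatient enough or the technologies are promising enough. Formally, for $x\in[0,1]$ let
\[
\delta(x)=\Y_{(x,x)}(p^C)-\max_{p^L\in L}\Y_{(x,x)}(p^L).
\]
\begin{enumerate}[(i)]
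\item If $\beta<\tr/\Delta$, then $\delta(x)>0$ for all $x\in[0,1]$.
\item If $\beta\ge\tr/\Delta$, there is $\bar x\in[0,1)$ such that $\delta(x)$ is negative for $x<\bar x$, zero at $\bar x$, and positive for $x>\bar x$. Moreover, $\bar x=0$ if and only if $\beta=\tr/\Delta$.
\end{enumerate}
\end{proposition}

The threshold refers to the best like-minded team, as it does in the original proof.\footnote{The original statement of (ii) quantifies over all $p^L$ outside the equivalence. This cannot be meant literally, since all like-minded teams would then tie at $\bar x$. The team $((0,0),(0,0))$ exerts first-period efforts $\tr<\tR$, so it falls strictly short of each bound in lemma \ref{like}, whereas $p^O$ attains them.}

To see why the result holds, fix an equilibrium $s$ of some team. Let $Z_n(s)$ be $\alpha$ times its expected discounted output when exactly $n$ technologies are good, with the two states weighted equally when $n=1$. Under the prior $(x,x)$, $\alpha$ times expected output is
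\begin{equation}\label{mix}
(1-x)^2Z_0(s)+2x(1-x)Z_1(s)+x^2Z_2(s).
\end{equation}
Neither the set of equilibria nor the numbers $Z_n(s)$ depend on $x$. We show that the best values of $Z_0,Z_1,Z_2$ available to like-minded teams are
\[
U_0=2(1+\beta)\tR\tr,\qquad
U_1=(1+\beta)\tR(\tR+\tr)+2\beta\tR^2\Delta,\qquad
U_2=2(1+\beta)\tR^2,
\]
and that $p^O$ attains all three together. The competing team has an equilibrium that always beats $U_2$ and $U_1$, and that beats $U_0$ exactly when $\beta\Delta<\tr$. That last comparison can fail because, when both technologies are bad, extra early effort also brings discouraging news sooner.

Since only the three comparisons matter, part (i) extends to any manager who finds the states $(R,r)$ and $(r,R)$ equally likely, even if she thinks that types are correlated.

Substituting the $U_n$ into (\ref{mix}) gives
\[
\alpha\Y_{(x,x)}(p^O)=2(1+\beta)\tR(\tr+x\Delta)+4\beta\tR^2\Delta\,x(1-x).
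\]
The final step in \citet{Bonomi25} omits the second term, which is what optimists gain by keeping a technology that proves good and leaving one that proves bad. It treats the benchmark as affine in $x$ and infers that the output gap is concave. The comparison with $U_1$ accounts for this term and makes concavity unnecessary.

Finally, let $\mathcal W^i_{p^\star}(p)$ be the expected discounted payoff of player $i$, under $p^\star$, in a most productive equilibrium.

\begin{proposition}\label{welfare}
When both technologies are good, competing ideas benefit both players. Formally, $\mathcal W^i_{(1,1)}(p^C)>\mathcal W^i_{(1,1)}(p^L)$ for all $p^L\in L$ and $i=1,2$.
\end{proposition}

\section{Conclusion}\label{exit}

Shared beliefs hold effort at or below $\tR$, and competing ideas push first-period effort above it. In the equilibrium with the strongest persuasion motive, the extra effort outweighs any misallocation as long as at least one technology is good. The competing team can lose only if both are bad, and the threshold reflects the weight that the manager puts on that event.

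\appendix
\section{Appendix}

We first dispose of the cap in $P$. Fix the other players' current actions and the continuation play. A player's \textit{stake} $g_k$ in technology $k$ is her expected payoff when she works on $k$ and it succeeds, minus her expected payoff when she works on $k$ and it fails. It includes the discounted future and does not depend on her own effort.

\begin{lemma}\label{stake}
In either period, actions are mutual best responses if and only if each player's choice $(k,e)$ maximizes $g_ke-e^2/2$. Her effort is then $\max\{g_k,0\}<\frac32\tR$. In the second period she picks a technology with the largest posterior mean and exerts effort equal to that mean.
\end{lemma}

\noindent\textit{Proof.} If the others put total effort $z$ into $k$, then choosing $(k,e)$ instead of zero effort gains $g_k[P(z+e)-P(z)]-e^2/2$. Suppose that all stakes are below $1/N$, whatever the current actions. Since $P$ is nondecreasing and $1$-Lipschitz, any effort above $1/N$ is strictly worse than $1/N$. When all efforts are at most $1/N$, the bracket equals $e$. So it suffices to bound the stakes.

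Second-period stakes are posterior means, which lie in $[\tr,\tR]$. This settles the second period and puts second-period expected payoffs in $[0,N\tR^2]$. First-period stakes are therefore at most $\tR+N\tR^2<\frac32\tR<1/N$. $\blacksquare$

\medskip
As the cap is slack, effort $e$ on technology $k$ adds $e\tilde\omega_k$ to the expectation of $\alpha y$. We call this the player's \textit{contribution}.

\paragraph{Proof of propositions \ref{effort} and \ref{dividend}}
Let $m_i$ and $q_i$ be the expectations of $\tilde\omega$ and $\tilde\omega^2$ under $p^i$. Both are increasing affine functions of $p^i$. Define $m_\star,q_\star$ likewise from $p^\star$, and let $\bar m=\tr+\Delta\bar p$. By lemma \ref{stake}, player $i$ expects a second-period payoff of $(N-\frac12)q_i$ after a success and $N\bar m m_i-\frac12m_i^2$ after a failure. Her stake is thus
\begin{equation}\label{one}
m_i(1-\beta N\bar m)+\beta\left(N-\tfrac12\right)q_i+\tfrac{\beta}{2}m_i^2 .
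\end{equation}
This is positive, so it equals $s^i_1(p)$. For fixed $p^i$ it is strictly decreasing in $\bar p$, which proves proposition \ref{effort}.

An early success has probability $E=\sum_is^i_1(p)$. Hence
\begin{equation}\label{perf}
\alpha\Y_{p^\star}(p)=EK+\beta N\bar m m_\star,\qquad
K=m_\star(1-\beta N\bar m)+\beta Nq_\star>0 .
\end{equation}
Replace every prior by $\bar p$. This preserves $\bar m$, $K$, and the sum over $i$ of the first two terms of (\ref{one}). So it lowers $E$ by $\frac\beta2\sum_i(m_i^2-\bar m^2)=\frac14\beta\Delta^2(N-1)\D(p)$. Proposition \ref{dividend} follows with $\kappa=\beta\Delta^2(N-1)K/(4\alpha)$. $\blacksquare$

\paragraph{Proof of proposition \ref{sorting}}
For $N=2$, (\ref{one}) gives
\[
E=m_1+m_2+\beta\left[\tfrac32(q_1+q_2)+\tfrac12(m_1^2+m_2^2)-(m_1+m_2)^2\right].
\]
Write $\partial_i=\partial/\partial m_i$. Then $\partial_iE\ge1-4\tR>0$ and $\partial_1\partial_2E=-2\beta$, while $\partial_iK=-\beta m_\star$. By (\ref{perf}),
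$\alpha\,\partial_1\partial_2\Y_{p^\star}=-2\beta K-\beta m_\star(\partial_1E+\partial_2E)<0$.
Thus $w=-\partial^2\Y_{p^\star}/\partial p^1\partial p^2$ is positive.

Up to functions of one variable, $\Y_{p^\star}(p,p')$ equals $-\int_{[p,1]\times[p',1]}w$. By Fubini's theorem, the manager therefore minimizes
\[
\int_0^1\!\!\int_0^1w(u,v)\,\gamma([0,u]\times[0,v])\,du\,dv .
\]
Every feasible $\gamma$ satisfies $\gamma([0,u]\times[0,v])\ge\max\{F(u)+F(v)-1,0\}$. Since $F(p)$ is uniform, the law of $(p,T_F(p))$ attains this bound everywhere and is optimal. Any optimizer must attain it almost everywhere, and so has the same distribution function by right-continuity. $\blacksquare$

\paragraph{Proof of proposition \ref{workforce}}
Symmetry gives $T_F(p)=1-p$. Every pair has optimism $\frac12$, and average disagreement is $\mathbb E(2p-1)^2=4\operatorname{Var}_F(p)=2\bar\D(F)$. By proposition \ref{dividend}, $\mathcal V_{p^\star}(F)=\frac12\Y_{p^\star}(\frac12,\frac12)+\kappa\bar\D(F)$, where $\kappa>0$ does not depend on $F$. $\blacksquare$

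\paragraph{Proof of proposition \ref{hdis}}
We prove one lemma for each kind of team.

\begin{lemma}\label{like}
In every equilibrium of a like-minded team, all efforts are at most $\tR$ and $Z_n\le U_n$ for $n=0,1,2$. Team $p^O$ has an equilibrium with $Z_n=U_n$ for all $n$.
\end{lemma}

\noindent\textit{Proof.} In the second period both players exert the largest posterior mean $M\le\tR$, and each expects $\frac32M^2$.\footnote{This also shows that an equilibrium exists. The players' payoffs differ only in their own first-period costs, so any first-period profile that maximizes the common part minus both costs is an equilibrium, as in \citet{MS}.} Consider a technology with prior mean $m$. If it fails, its mean is still $m$, so $M\ge m$. The first-period stake in it is therefore at most
\[
m+\tfrac32(\tR^2-m^2)\le m+3\tR(\tR-m)\le\tR .
\]
By lemma \ref{stake}, no effort exceeds $\tR$. This already gives $Z_0\le U_0$ and $Z_2\le U_2$.

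Suppose that exactly one technology is good, so that each has mean $\mu=(\tR+\tr)/2$. Expected first-period contributions total at most $2\tR\mu$. The same holds in the second period if nothing has succeeded, since that event is independent of the state. Some success occurs with probability at most $2\tR$, and second-period contributions then total at most $2\tR^2=2\tR\mu+\tR\Delta$. Hence $Z_1\le2(1+\beta)\tR\mu+2\beta\tR^2\Delta=U_1$.

Members of $p^O$ are sure that $M$ will equal $\tR$, so all their first-period stakes equal $\tR$. It is thus an equilibrium for both to exert $\tR$ in each period, starting on $A$ and moving to $B$ only if $A$ pays $r$. A success then has probability $2\tR$, and it leads both to a good technology if there is one. All the bounds on the $Z_n$ are attained. $\blacksquare$

\begin{lemma}\label{compete}
Team $p^C$ has finitely many equilibrium outcomes. It has an equilibrium $\hat s$ such that, for every equilibrium $s$,
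\begin{enumerate}[(a)]
\item $Z_2(s)>U_2$;
\item $Z_1(\hat s)>U_1$;
\item $Z_0(s)\le Z_0(\hat s)$, and $Z_0(\hat s)-U_0$ has the sign of $\tr-\beta\Delta$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} Ann is sure that the state is $(R,r)$. In that state her belief never changes, so in the second period she puts effort $\tR$ into $A$ and earns $\tR^2/2$ plus Bob's contribution. By lemma \ref{stake}, his contribution depends on the first-period outcome as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & $B$ fails & $B$ pays $r$\\
\midrule
$A$ fails & $\tr\tR$ & $\tr^2$ \ [or $\tr\tR$]\\
$A$ pays $R$ & $\tR^2$ \ [or $\tr\tR$] & $\tR^2$\\
\bottomrule
\end{tabular}
\end{center}
In the two cells with brackets Bob is indifferent between the technologies, and the entry depends on how he breaks the tie.

Moving down never lowers the entry, and moving right raises it by at most $\tR\Delta$. So whatever Bob does, Ann's first-period stake in $A$ is at least $\tR$, and her stake in $B$ is at most $\tr+\beta\tR\Delta<\tR$. She works on $A$, and by symmetry Bob works on $B$, with efforts $e^1,e^2\ge\tR$. The table and its mirror image now give the equilibrium conditions
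\[
e^i=\tR+\beta\Delta\left[(1-e^j)a_j+e^jb_j\right],\qquad j\ne i,
\]
where $j$'s tie-breaking determines $a_j\in\{\tR,0\}$ and $b_j\in\{\tR+\tr,\tR\}$. The slopes lie in $[0,1)$, so each of the finitely many ways to break ties after the first period determines the efforts. Moreover,
\[
\tR<e^i\le\tR+\beta\Delta(\tR+\tr e^j),
\]
with equality on the right for the unbracketed entries. Applying this to the larger of the two efforts yields
\begin{equation}\label{ehat}
\tR<e^i\le\hat e\equiv\frac{\tR(1+\beta\Delta)}{1-\beta\tr\Delta},\qquad i=1,2.
\end{equation}
Let $\hat s$ be the equilibrium in which Bob breaks ties as in the unbracketed entries and Ann does so symmetrically. In it, $e^1=e^2=\hat e$.

(a) If both technologies are good, no bad news arrives, and both players exert $\tR$ in the second period. By (\ref{ehat}),
\begin{equation}\label{ztwo}
Z_2(s)=\tR(e^1+e^2)+2\beta\tR^2>U_2 .
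\end{equation}

(b) By symmetry we may take the state to be $(R,r)$, where the table applies. In the second period Ann contributes $\tR^2$. Relative to $\tr\tR$, Bob's contribution rises by $\tR\Delta$ with probability $\hat e$ and falls by $\tr\Delta$ with probability $\hat e(1-\hat e)\le\hat e$. Its expectation is thus at least $\tr\tR+\hat e\Delta^2$. Since $\hat e>\tR+\beta\tR\Delta$,
\begin{align*}
Z_1(\hat s)-(1+\beta)\tR(\tR+\tr)&\ge(\hat e-\tR)(\tR+\tr)+\beta\hat e\Delta^2\\
&>\beta\tR\Delta(\tR+\tr+\Delta)=2\beta\tR^2\Delta .
\end{align*}

(c) If both technologies are bad, player $i$ exerts $\tr$ in the second period if her own technology has succeeded, and $\tR$ otherwise. Her expected second-period effort is $\tR-\Delta e^i$, so
\[
Z_0(s)=\tr(1-\beta\Delta)(e^1+e^2)+2\beta\tR\tr .
\]
By (\ref{ehat}) this is largest at $\hat s$, where
\[
Z_0(\hat s)-U_0=2\tr\left[(1-\beta\Delta)\hat e-\tR\right]=\frac{2\beta\tR\tr\Delta}{1-\beta\tr\Delta}\,(\tr-\beta\Delta).\quad\blacksquare
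\]

We can now prove the proposition. By (\ref{mix}) and lemma \ref{like}, $\alpha\delta=\max_s\delta_s$, where $s$ ranges over the equilibria of $p^C$ and
\[
\delta_s(x)=(1-x)^2[Z_0(s)-U_0]+2x(1-x)[Z_1(s)-U_1]+x^2[Z_2(s)-U_2].
\]
By lemma \ref{compete}(c), $\delta(0)$ has the sign of $\tr-\beta\Delta$.

If $\beta\Delta\le\tr$, the three brackets of $\delta_{\hat s}$ are nonnegative and the last is positive, so $\delta>0$ on $(0,1]$. This proves (i), and it proves (ii) with $\bar x=0$ when $\beta\Delta=\tr$.

If $\beta\Delta>\tr$, then $\delta_s(0)<0<\delta_s(1)$ for every $s$. Having degree at most two, $\delta_s$ has exactly one zero $x_s\in(0,1)$, and it is negative before $x_s$ and positive after. There are finitely many of these polynomials, so (ii) holds with $\bar x=\min_sx_s\in(0,1)$. $\blacksquare$

\paragraph{Proof of proposition \ref{welfare}}
When both technologies are good, player $i$'s expected payoff in a period is $\tR(e^i+e^j)-(e^i)^2/2$. In a like-minded team $e^j\le\tR$ by lemma \ref{like}, so this is at most $\frac32\tR^2$. By (\ref{ehat}) and (\ref{ztwo}), in any most productive equilibrium of $p^C$ both players exert $\hat e$ and then $\tR$. Each earns $\frac32\tR^2$ in the second period and
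\[
2\tR\hat e-\tfrac12\hat e^2=\tfrac32\tR^2+\tfrac12(\hat e-\tR)(3\tR-\hat e)
\]
in the first. This exceeds $\frac32\tR^2$, because $\tR<\hat e<\frac32\tR$ by (\ref{ehat}) and lemma \ref{stake}. $\blacksquare$

\end{document}
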